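\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,array}
\usepackage[margin=1.05in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\F}{\mathbb F}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\eps}{\varepsilon}\newcommand{\om}{\omega}

\title[Kissing constructions from conics and averages]
{Kissing Number Constructions from Conics and Averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Yang et al.\ recently proved lower bounds for the kissing number $K(d)$
in nineteen dimensions, using computer-checked certificates. We give
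short proofs of five of these bounds, at full strength or better:
$K(36)\ge500952$, $K(37)\ge501096$, $K(38)\ge595708$,
$K(43)\ge2553792$ and $K(45)\ge7389344$. The other fourteen bounds are
not proved here, so this is a partial simplification of their theorem.
Given four quoted inputs, all older than that theorem, every step can
be checked by hand. The bounds in dimensions $36$, $37$ and $45$ exceed
all earlier values known to us. The first two come from a family of
conics over $\F_4$. The third comes from projecting lattice fibres of
two different lengths.
\end{abstract}
\maketitle

\section{Introduction}

How many unit balls can touch a given unit ball without overlapping?
The question goes back to Newton and Gregory, and it has been answered
only in dimensions $1$--$4$, $8$ and $24$. Elsewhere lower bounds come
from constructions. Between dimensions $25$ and $55$ these are built
mainly from the Leech lattice, from binary codes, and from the extremal
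lattices of rank $48$~\cite{splag,ers,dsw}.

Computer searches improved many of these constructions in 2026. The main
theorem of Yang et al.~\cite[Theorem 1.1]{yang} gives bounds in the
nineteen dimensions
\[
 25,\quad27,\quad32\text{--}39,\quad43,\quad45,\quad49\text{--}55.
\]
Lin~\cite{lin} and Kamenetsky~\cite{kamenetsky} have since raised
fourteen of them by further searches. These proofs end with a program
that checks stored codewords, lattice vectors or rational multipliers.

Here we remove that step in five dimensions. In four of them we construct
a larger configuration than the theorem requires, and the surplus makes
the searched improvement unnecessary. In the fifth an average suffices.

\subsection{Main results and scope}

A \emph{kissing configuration} is a set of vectors of one length whose
pairwise angles are at least $60^\circ$. The largest size of such a set
in $\R^d$ is $K(d)$.

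\begin{theorem}\label{thm:main}
For each row of Table~\ref{tab:main}, $K(d)\ge N_d$. In particular,
\cite[Theorem 1.1]{yang} holds in dimensions $36$, $37$, $38$, $43$
and $45$.
\end{theorem}

\begin{table}[ht]
\centering
\caption{The five bounds, the values in~\cite{yang}, and the largest
earlier values known to us.}\label{tab:main}
\begin{tabular}{rrrrl}\toprule
$d$&$N_d$&Bound in~\cite{yang}&Increase&Largest earlier value\\\midrule
36&500952&484760&16192&484760 \cite{yang}\\
37&501096&498024&3072&499816 \cite{lin}\\
38&595708&591900&3808&605322 \cite{lin}\\
43&2553792&2553792&0&2553792 \cite{yang}\\
45&7389344&7380090&9254&7380090 \cite{yang}\\\bottomrule
\end{tabular}
\end{table}

This falls short of the whole theorem of~\cite{yang}. We have no simpler
proof in dimensions $25$, $27$, $32$--$35$, $39$ or $49$--$55$, and we
claim nothing there.

\subsection{Structural principles}

Three ideas are used.

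\paragraph{Moving supports.}
In dimensions $36$ and $37$, the earlier configurations contain $2^{17}$
sign vectors on one fixed set of $32$ coordinates. Their other layers do
not need this set to be fixed. With nine supports, conics over $\F_4$
give $9\cdot2^{14}$ sign vectors (Theorem~\ref{thm:signs}).

\paragraph{Unequal fibres.}
Projected lattice vectors need not have equal lengths, since only their
angles matter. In dimension $45$ this admits a fourth fibre beside the
three used before (Lemma~\ref{lem:four}).

\paragraph{Averages in place of witnesses.}
A lower bound needs only one good member of a family, so it is enough to
know the mean. We average over cosets in dimension $38$, over a Weyl
group in dimension $43$, and over signed permutations in dimension $45$.

\subsection{Relation to earlier constructions}

The three-layer construction is due to Edel, Rains and Sloane~\cite{ers},
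who took the sign layer in dimension $36$ from the Cheng--Sloane
code~\cite{chengsloane}. The recent improvements in dimensions $36$ and
$37$ keep that layer and change the middle
one~\cite{echols,yang,lin}. We do the reverse. Replacing quaternary
symbols by rows of a Hadamard matrix is a standard concatenation;
see~\cite{ez}. We have not seen the conic code elsewhere.

In dimension $38$, the idea of adding Leech vectors of squared norm six
to Kravatskiy's configuration~\cite{kravatskiy} is that of Yang et al.
Lin~\cite[Section 3]{lin} already obtains enough of them without a search:
a moment calculation and a greedy bound give $1502$. Our coset argument
is a small further simplification. It needs no moments and gives $4096$.

In dimension $43$, the section and its Weyl average both appear
in~\cite{yang}, where a certificate on $43$ orbits then treats one
specified section. Our changes are to stop at the average, to replace an
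enumeration of $26641$ signatures by the highest root, and to take the
embedding from a theorem of Nebe, as Dorofeev, Sun and Wang~\cite{dsw} do.

In dimension $45$, the three-fibre configuration comes from the antipode
construction of Conway and Sloane~\cite{antipode}, as applied
in~\cite{dsw}. Yang et al.\ count it with a system of $161$ moment
equations and optimize it in an explicit lattice. The first identity
in~\eqref{eq:two-means} is an averaged form of their count, and the top
layer of Lemma~\ref{lem:layers} occurs in their anchor graph. We add the
fourth fibre and a count by hand that works in every extremal lattice.
No statement from~\cite{yang} is assumed below.

\subsection{Inputs, notation and organization}\label{sec:inputs}

Besides textbook facts on conics and on the root system $E_8$, we quote
the following results.

\begin{enumerate}
\item[(I1)] There are $2742$ eight-element subsets of a $36$-element set
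with pairwise intersections of size at most four~\cite{brouwer}.

\item[(I2)] The Leech lattice $\Lambda$ has minimum squared norm four,
has $16773120$ vectors of squared norm six, and has an isometry $J$ with
$J^2=-1$~\cite{splag,wilson}. In $\R^{24}\oplus\R^{14}$ there is a kissing
configuration of $591612$ vectors $(u,t)$ of squared norm six, in which
each $u$ is zero or a minimal vector of $\Lambda$
(\cite{kravatskiy}; see also~\cite[Section 3]{lin}).

\item[(I3)] Call an even unimodular lattice of rank $48$ \emph{extremal}
if its minimum squared norm is six. Such a lattice contains vectors of
squared norm eight, and its set $X$ of minimal vectors has
$N=52416000$ elements~\cite{splag}. By Venkov's theorem~\cite{venkov},
every polynomial of degree at most $11$ has the same mean on $X$ as on
the sphere containing $X$.

\item[(I4)] The extremal lattice $P_{48p}$ contains a copy of
$\sqrt3E_8$. Indeed it has an automorphism with fixed lattice
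$\sqrt3(E_8\perp E_8)$ (\cite{nebe}; see also~\cite[Section 3.1]{dsw}).
\end{enumerate}

The code in (I1) and the configuration in (I2) are published computer
data. They are also the starting points of~\cite{yang}, and the bounds
previously drawn from them, $484568$ and $591612$, are the ones that paper
improves.

Write $(a)_k=a(a+1)\cdots(a+k-1)$. If $\pi$ is an orthogonal projection
of rank $r$ in $\R^{48}$, then (I3) and the usual spherical integral give
\begin{equation}\label{eq:moments}
 \sum_{x\in X}\norm{\pi x}^{2k}=N\,6^k\,\frac{(r/2)_k}{(24)_k}
 \qquad(0\le k\le5).
\end{equation}
Distinct $x,x'\in X$ satisfy $\norm{x-x'}^2\ge6$, that is,
$\ip x{x'}\le3$.

Sections~\ref{sec:conics}--\ref{sec:45} treat the dimensions in
increasing order and are independent of one another.
Section~\ref{sec:checks} compares the checks involved.

\section{Conic sign layers in dimensions 36 and 37}\label{sec:conics}

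\subsection{Three layers with moving supports}

The argument of~\cite{ers} never uses the position of the nonzero entries
of a sign vector.

\begin{proposition}[Three layers]\label{prop:layers}
Let $T\subset\{0,\pm1\}^n$ consist of vectors with $32$ nonzero entries
and pairwise inner products at most $16$. Let $\mathcal B$ be a family of
eight-element sets of coordinates with pairwise intersections of size at
most four. Then
\[
 K(n)\ge|T|+128|\mathcal B|+2n(n-1).
\]
\end{proposition}
\begin{proof}
To $T$ add the roots $\pm4e_i\pm4e_j$ with $i<j$. For each
$B\in\mathcal B$, add also the $128$ middle vectors that have entries
$\pm2$ on $B$, zeros elsewhere, and an even number of minus signs. All
squared norms are $32$, so all products must be at most $16$.

Two middle vectors on one support differ in at least two signs, and two
on different supports share at most four coordinates. Either way their
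product is at most $16$. Distinct roots have product at most $16$, and a
root and a middle vector have product at most $2\cdot4\cdot2=16$. A
vector of $T$ has product at most $8\cdot2=16$ with a middle vector and
at most $8$ with a root.
\end{proof}

\subsection{A code of punctured conics}

Let $\F_4=\{0,1,\om,\om^2\}$, where $\om^2=\om+1$. Regard
$G=\F_4^*\times\F_4^*$ both as nine points of the affine plane and as a
group under coordinatewise multiplication. Put
\[
 Q(x,y)=(x+y)(x+\om y)=x^2+\om^2xy+\om y^2.
\]
For each $P\in G$ and each of the $64$ functions $\ell(x,y)=ax+by+c$,
define a word
\[
 f_{P,\ell}\colon G\setminus\{P\}\to\F_4,\qquad
 f_{P,\ell}(R)=Q(RP^{-1})+\ell(R).
\]

\begin{lemma}[Four agreements]\label{lem:conics}
If $(P,\ell)\ne(P',\ell')$, then $f_{P,\ell}$ and $f_{P',\ell'}$ agree
at no more than four points of their common domain.
\end{lemma}
\begin{proof}
If $P=P'$, the agreements are zeros of the nonzero affine function
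$\ell+\ell'$. There are at most four of these.

Let $P\ne P'$. Since $|G|$ is odd, we can write $P=CD$ and $P'=CD^{-1}$
with $C,D\in G$ and $D\ne(1,1)$. Substituting $CR$ for $R$ turns the
agreements into the zeros of $g+\ell''$ on
$S=G\setminus\{D,D^{-1}\}$, where $\ell''$ is affine and
\[
 g(R)=Q(RD^{-1})+Q(RD).
\]
Each monomial $m$ of $Q$ is multiplied here by $m(D)^{-1}+m(D)$, which
is $0$ if $m(D)=1$ and is $1$ otherwise. Up to inversion there are four
choices of $D$, and in each case $g$ is a product of two linear forms:
\[
\begin{array}{c|c|c}
 D,\ D^{-1}&g&\text{full line}\\\hline
 (1,\om),\ (1,\om^2)&\om^2y\,(x+\om^2y)&y=1\\
 (\om,1),\ (\om^2,1)&x\,(x+\om^2y)&x=1\\
 (\om,\om),\ (\om^2,\om^2)&(x+\om y)(x+y)&x=\om y\\
 (\om,\om^2),\ (\om^2,\om)&(x+\om^2y)^2&\text{none}
\end{array}
\]
The last column is explained below.

Suppose that $g+\ell''$ is irreducible over $\F_4$. Its projective conic
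is then smooth, with five rational points, or a pair of conjugate lines,
with one. Since $g$ splits, a rational point lies at infinity. So there
are at most four affine zeros.

Otherwise the zero set is a union of two lines, one level line for each
factor of $g$. Every line meets a coordinate axis, and so has at most
three points in $G$. The lines with three are $x=c$, $y=c$ and $x=cy$,
where $c\ne0$. Call a level line of a factor \emph{full} if it has three
points in $S$. The line
\[
 \{x=\om^2y\}\cap G=\{(1,\om),(\om^2,1),(\om,\om^2)\}
\]
contains $D$ or $D^{-1}$ in rows one, two and four, and $x=y$ contains
$D$ in row three. Hence the table lists all full lines.

Five zeros in $S$ would require one of the two lines to be full, and the
other factor to repeat a value on the remaining four points of $S$. In
rows one and two these points are
\[
 (\om,\om),\quad(\om,\om^2),\quad(\om^2,\om),\quad(\om^2,\om^2),
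\]
where $x+\om^2y$ takes the values $\om^2,0,\om,1$. In row three they are
\[
 (1,1),\quad(1,\om),\quad(\om,\om^2),\quad(\om^2,1),
\]
where $x+y$ takes the values $0,\om^2,1,\om$. No value is repeated.
\end{proof}

\subsection{Transfer to sign vectors}

Label the rows of the matrices
\[
 \begin{pmatrix}1&1&1&1\\1&1&-1&-1\\1&-1&1&-1\\1&-1&-1&1\end{pmatrix},
 \qquad
 \begin{pmatrix}-1&1&1&1\\1&-1&1&1\\1&1&-1&1\\1&1&1&-1\end{pmatrix}
\]
as $h^0_a$ and $h^1_a$ respectively, with $a\in\F_4$. The rows of each
matrix are orthogonal, and $\ip{h^0_a}{h^1_b}=\pm2$ for all $a,b$.

\begin{theorem}[Nine-support sign layer]\label{thm:signs}
There are $147456$ vectors in $\{0,\pm1\}^{36}$ with $32$ nonzero entries
and pairwise inner products at most $16$.
\end{theorem}
\begin{proof}
Split $\R^{36}$ into nine blocks $\R^4$ indexed by $G$. Choose
$e\in\{0,1\}$, one of the $576$ words $f=f_{P,\ell}$, and eight signs
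$\eps_R$, for $R\ne P$, with product one. Form the vector that is zero in
block $P$ and equals $\eps_Rh^e_{f(R)}$ in every other block $R$.

Compare two different choices. If the values of $e$ differ, at most eight
blocks contribute to the product, each at most $2$. If $e$ is the same
and the words differ, only the agreements contribute, each at most $4$,
and Lemma~\ref{lem:conics} allows at most four. If only the signs differ,
they differ in at least two blocks, and the product is at most
$32-2\cdot8$. Thus the product is always at most $16$. In particular the
$2\cdot576\cdot128=147456$ vectors are distinct.
\end{proof}

\begin{corollary}\label{cor:36}
$K(36)\ge500952$ and $K(37)\ge501096$.
\end{corollary}
\begin{proof}
Apply Proposition~\ref{prop:layers} to Theorem~\ref{thm:signs} and (I1),
with a zero coordinate appended when $n=37$. The first two layers have
$147456+128\cdot2742=498432$ points. The roots add $2520$ and $2664$
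points respectively.
\end{proof}

Thus no code of length $37$ is needed. Using Lin's family of $2860$
supports of that length~\cite[Theorem 2]{lin} instead of (I1) gives
$K(37)\ge516200$.

\section{Coset completion in dimension 38}\label{sec:38}

The configuration in (I2) has no point in $\R^{24}\oplus0$. We fill this
subspace from a single coset of a sublattice of $\Lambda$.

\begin{theorem}\label{thm:38}
$K(38)\ge595708$.
\end{theorem}
\begin{proof}
Since $J$ is orthogonal and $J^2=-1$, we have $\ip x{Jx}=0$ for all $x$.
So $1+J$ doubles squared norms, and $M=(1+J)\Lambda$ has minimum squared
norm eight and index $2^{12}$ in $\Lambda$. The
$16773120=4095\cdot4096$ vectors of squared norm six lie in the $4095$
nonzero cosets of $M$. Some coset therefore contains a set $V$ of $4096$
of them.

Distinct $v,v'\in V$ satisfy $\norm{v-v'}^2\ge8$, so $\ip v{v'}\le2$. A
minimal vector $u$ of $\Lambda$ satisfies $\norm{v-u}^2\ge4$, so
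$\ip vu\le3$. Hence all the points $(v,0)$ can be added to the
configuration in (I2), which gives $591612+4096$ points.
\end{proof}

\section{An averaged section in dimension 43}\label{sec:43}

By (I4), write $\R^{48}=\R^8\oplus\R^{40}$ so that $P_{48p}$ contains
$\sqrt3E_8\subset\R^8$, with $E_8$ in its standard coordinates. Let $X$
be the set of minimal vectors, $\pi$ the projection onto $\R^8$, and $W$
the Weyl group of $E_8$. Put $\lambda(x)=\sqrt3\,\pi x$.

\subsection{The projection domain}

For each root $\alpha$, the number
$\ip{\lambda(x)}\alpha=\ip x{\sqrt3\alpha}$ is an integer. Hence
$\lambda(x)\in E_8^*=E_8$. For $x\in X$ this integer is at most three
unless $x=\sqrt3\alpha$. Apart from these $240$ exceptional vectors,
which have $\lambda(x)=3\alpha$, all values of $\lambda$ on $X$ lie in
\[
 \mathcal D=\{\lambda\in E_8:\ip\lambda\alpha\le3
                \text{ for every root }\alpha\}.
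\]

\begin{lemma}\label{lem:domain}
Every vector of $\mathcal D$ has squared norm at most eight. The group
$W$ is transitive on each of the shells of $E_8$ of squared norm $2$, $4$
and $6$.
\end{lemma}
\begin{proof}
Each $W$-orbit in $\mathcal D$ contains a dominant weight
$\sum c_i\varpi_i$, with integers $c_i\ge0$. In the numbering
of~\cite[Plate VII]{bourbaki}, pairing with the highest root gives
\[
 2c_1+3c_2+4c_3+6c_4+5c_5+4c_6+3c_7+2c_8\le3.
\]
The weight is therefore one of $0,\varpi_8,\varpi_1,\varpi_7,\varpi_2$,
whose squared norms are $0,2,4,6,8$. So $\mathcal D$ has at most one orbit
of each norm. It contains all vectors of $E_8$ of squared norm at most
six, by Cauchy--Schwarz and $\sqrt{12}<4$.
\end{proof}

\subsection{Moments and the average}

\begin{theorem}\label{thm:43}
$K(43)\ge2553792$.
\end{theorem}
\begin{proof}
Let $a_j$ count the $x\in X$ with $\norm{\lambda(x)}^2=2j$. By
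Lemma~\ref{lem:domain} and~\eqref{eq:moments},
\[
 \sum_{j=0}^4a_jj^k+240\cdot9^k=N\,9^k\,\frac{(4)_k}{(24)_k}
 \qquad(0\le k\le4).
\]
The right sides are $52416000$, $78624000$, $141523200$, $293932800$ and
$685843200$. This Vandermonde system has the unique solution
\[
 (a_0,\dots,a_4)=(1092000,\ 27896400,\ 19828800,\ 3326400,\ 272160).
\]

Let $U\subset\R^8$ be spanned by three coordinate vectors. The shells of
$E_8$ of squared norm $2,4,6$ have $240,2160,6720$ vectors, of which
$12,6,24$ lie in $E_8\cap U=D_3$. For $w\in W$, the set
$\{x\in X:\lambda(x)\in wU\}$ is a kissing configuration in the
$43$-dimensional space $wU\oplus\R^{40}$. It contains twelve exceptional
vectors. By transitivity, its mean size over $w\in W$ is at least
\begin{align*}
 a_0+\frac{12a_1}{240}+\frac{6a_2}{2160}+\frac{24a_3}{6720}+12
 &=1092000+1394820+55080+11880+12\\
 &=2553792.
\end{align*}
Some $w$ attains at least the mean.
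\end{proof}

\section{A four-fibre projection in dimension 45}\label{sec:45}

In this section $L$ is any extremal lattice of rank $48$, for example
$P_{48p}$, and $X$ is its set of minimal vectors.

\subsection{Layers and their second moments}

\begin{lemma}\label{lem:layers}
Let $p\in L$ have squared norm eight. Put
$X_j=\{x\in X:\ip xp=j\}$ and $m_j=|X_j|$. Then $m_j=0$ for $|j|>4$, and
\[
 (m_1,m_2,m_3,m_4)=(12816384,\ 2905728,\ 192512,\ 2256).
\]
For $w\perp p$ and $1\le j\le4$,
\begin{equation}\label{eq:second}
 \sum_{x\in X_j}\ip xw^2=\frac{m_j}{47}\Bigl(6-\frac{j^2}8\Bigr)\norm w^2.
\end{equation}
Also, each $t\in X$ has product three with exactly $36848$ vectors of $X$.
\end{lemma}
\begin{proof}
The inequalities $\norm{x\pm p}^2\ge6$ give $|\ip xp|\le4$. By
\eqref{eq:moments} and $X=-X$, the sums $\sum_{j=1}^4m_jj^{2k}$ for
$k=1,2,3,4$ are
\[
 26208000,\quad75479040,\quad348364800,\quad2167603200.
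\]
The stated values are the unique solution of this Vandermonde system.

Let $\phi$ be the even polynomial of degree eight that equals one at
$\pm j$ and vanishes at the other integers of $[-4,4]$. The polynomial
\[
 \phi(\ip xp)\Bigl(\ip xw^2-\frac{\norm w^2}{47}
                   \Bigl(6-\frac{\ip xp^2}8\Bigr)\Bigr)
\]
has degree ten. Its mean is zero on every slice of the sphere
$\norm x^2=6$ perpendicular to $p$, so its sum over $X$ is zero by (I3).
Only $X_j$ and $X_{-j}$ contribute, and they contribute equally. This
proves~\eqref{eq:second}.

Finally, $a=\ip xt$ is an integer with $|a|\le3$ unless $x=\pm t$. Let
$c$ count the $x$ with $a=3$. Summing $a^2(a^2-1)(a^2-4)$ over $X$
by~\eqref{eq:moments} gives
\[
 2(360c+40320)=293932800-5\cdot84913920+4\cdot39312000,
\]
so $c=36848$.
\end{proof}

\subsection{Frames and compatible fibres}

A \emph{frame} is an ordered triple of orthogonal vectors
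$p_1,p_2,p_3\in L$ of squared norm eight with $(p_1+p_2+p_3)/2\in L$.
Permuting or negating its members gives another frame.

\begin{lemma}\label{lem:frame}
The lattice $L$ has a frame.
\end{lemma}
\begin{proof}
Take $p$ as in Lemma~\ref{lem:layers} and $r\in X_4$. The vector
$w=r-p/2$ is perpendicular to $p$ and has squared norm four. By
\eqref{eq:second}, the $2256$ integers $\ip xw=\ip xr-2$, for $x\in X_4$,
have sum of squares $768$. One of them is therefore zero, so some
$s\in X_4$ has $\ip rs=2$. The vectors $p$, $r+s-p$ and $r-s$ are then
orthogonal, have squared norm eight, and have half-sum $r$.
\end{proof}

Fix a frame. The \emph{signature} of $x\in X$ is
$z=(\ip x{p_i})_{i=1}^3\in\Z^3$. The vectors with a given signature $z$
form a \emph{fibre}, whose size we denote by $f(z)$.

\begin{lemma}[Four fibres]\label{lem:four}
For every frame,
\[
 K(45)\ge f(1,1,0)+f(1,0,1)+f(0,1,1)+f(2,2,2).
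\]
\end{lemma}
\begin{proof}
Project these fibres onto $\{p_1,p_2,p_3\}^\perp$. For vectors with
signatures $z,z'$, this lowers the inner product by $\ip z{z'}/8$. The
cosine between the projections of two distinct vectors is thus at most
\[
 \frac{24-\ip z{z'}}{\sqrt{(48-\norm z^2)(48-\norm{z'}^2)}}.
\]
This equals $22/46$ within one of the first three fibres, and $23/46$
between two of them. It equals $12/36$ within the fourth fibre, and
$20/\sqrt{1656}<1/2$ between the fourth and any other. After
normalization the projections are therefore distinct and form a kissing
configuration.
\end{proof}

\subsection{The mean fibre sizes}

The eight vectors $t_\eps=\frac12\sum_i\eps_ip_i$, with
$\eps\in\{\pm1\}^3$, lie in $X$ and have signatures $4\eps$. For any other
$x\in X$, each sum $\sum_i\eps_iz_i=2\ip x{t_\eps}$ is even and at most
six. Its signature therefore satisfies
\[
 |z_1|+|z_2|+|z_3|\in\{0,2,4,6\},\qquad|z_i|\le4.
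\]
Up to order and signs, the possibilities are
\begin{equation}\label{eq:types}
 000,\ 110,\ 200,\ 211,\ 220,\ 310,\ 400,\ 222,\ 321,\ 330,\ 411,\ 420.
\end{equation}
Let $n_{abc}$ be the mean of $f$ over the signed permutations of
$(a,b,c)$. A linear relation among fibre sizes that holds for every frame
also holds for these means: average it over the $48$ signed permutations
of the frame.

\begin{proposition}\label{prop:means}
With $\kappa=n_{411}$,
\begin{equation}\label{eq:two-means}
 n_{110}=2459136+3\kappa,\qquad n_{222}=11936+3\kappa.
\end{equation}
\end{proposition}
\begin{proof}
Put $t=t_{(1,1,1)}$. The vectors of $X$ with $\ip xt=3$ are those with
$z_1+z_2+z_3=6$. The involution $x\mapsto t-x$ preserves this set and
exchanges the signatures $(3,3,0)$ and $(1,1,4)$. Hence $n_{330}=\kappa$.
Counting the set by Lemma~\ref{lem:layers} gives
\begin{equation}\label{eq:t-layer}
 n_{222}+6n_{321}+6\kappa+6n_{420}=36848.
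\end{equation}

Next consider the layer $z_1=j$. It has $m_j$ vectors, and
by~\eqref{eq:second} the sum of $z_2^2+z_3^2$ over it is
$2m_j(48-j^2)/47$. Read off its signatures from~\eqref{eq:types}. For
$j=4$, which also contains four of the $t_\eps$, the second moment is
\[
 8\kappa+16n_{420}+4\cdot32=3072.
\]
For $j=3$, the size and the second moment are
\[
 4n_{310}+8n_{321}+4\kappa=192512,\qquad
 4n_{310}+40n_{321}+36\kappa=319488.
\]
These three equations give
\begin{equation}\label{eq:small}
 n_{420}=184-\kappa/2,\qquad n_{321}=3968-\kappa,\qquad
 n_{310}=40192+\kappa.
\end{equation}
Substitution in~\eqref{eq:t-layer} gives the formula for $n_{222}$.

For $j=1$, the size and the second moment are
\begin{align*}
 4n_{110}+8n_{211}+4n_{310}+8n_{321}+8\kappa&=m_1,\\
 4n_{110}+40n_{211}+36n_{310}+104n_{321}+136\kappa&=2m_1.
\end{align*}
Subtract the second equation from five times the first, and divide by
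$16$:
\[
 n_{110}=2403072+n_{310}+4n_{321}+6\kappa.
\]
By~\eqref{eq:small}, this is $2459136+3\kappa$.
\end{proof}

\begin{corollary}\label{cor:45}
$K(45)\ge7389344$.
\end{corollary}
\begin{proof}
Take a frame from Lemma~\ref{lem:frame}, and average
Lemma~\ref{lem:four} over its signed permutations. This gives
\[
 K(45)\ge3n_{110}+n_{222}=7389344+12\kappa.
\]
Since $\kappa$ is a mean of cardinalities, it is nonnegative.
\end{proof}

Corollaries~\ref{cor:36} and~\ref{cor:45} and Theorems~\ref{thm:38}
and~\ref{thm:43} together prove Theorem~\ref{thm:main}.

\section{Finite verification}\label{sec:checks}

Beyond the inputs of Section~\ref{sec:inputs}, the proof of
Theorem~\ref{thm:main} uses no program and no stored data.
Table~\ref{tab:checks} sets its finite checks beside those of the earlier
proofs known to us. In the other fourteen dimensions, the bounds still
rest on the certificates of~\cite{yang,lin,kamenetsky}.

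\begin{table}[ht]
\centering\small
\caption{Checks needed beyond the quoted inputs.}\label{tab:checks}
\begin{tabular}{@{}p{.07\textwidth}p{.53\textwidth}p{.33\textwidth}@{}}
\toprule
$d$&Earlier proofs&This paper\\\midrule
36&The $[32,17,8]$ code, a local signed code, and its intersections with
 the list of supports~\cite{yang}&Four quadratic forms over $\F_4$\\
37&The $[32,17,8]$ code and a searched list of $2845$ supports with a
 signed replacement~\cite{yang}, or of $2860$ supports~\cite{lin}
 &Nothing further\\
38&A list of $144$ lines~\cite{yang}, or four moment equations and a
 greedy bound~\cite{lin}&One division\\
43&An explicit embedding, $26641$ signatures, and a certificate on $43$
 orbits~\cite{yang}&Five Vandermonde equations\\
45&An explicit lattice, a multiplier for $161$ moment equations, and
 $298$ witness vectors~\cite{yang}&The layer sizes and six linear
 equations\\\bottomrule
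\end{tabular}
\end{table}

\end{document}
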